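\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbb E\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A phase transition at the right angle]{Angle sums of Gaussian projections:\\ a phase transition at the right angle}
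\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For polytopes with $n$ vertices, no three of which span an angle larger than $\theta$, we determine how large the expected number of faces of a Gaussian projection to $\R^d$ can be. The dimension of the polytope is unrestricted. For faces of every dimension, the maximal order is $(\log n)^{(d-1)/2}$ if $\theta<\pi/2$, it is $(\log n)^{d-1}$ if $\theta=\pi/2$, and it is $n^{\Theta(1/\log\log n)}$ if $\pi/2<\theta<\pi$. The first two orders are attained by Gaussian polytopes and by convex hulls of random walks, respectively. The critical case covers all $0/1$-polytopes and the convex hulls of Gaussian free fields on arbitrary networks. The same trichotomy holds for sums of external angles. In the critical case we also bound the expected number of vertices uniformly in $d$, and we show that for $d=2$ it is at most $2\log_2 n$, with equality for cubes.
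\end{abstract}

\maketitle

\section{Introduction}

\subsection{Angle sums and their growth}
For a convex polytope $P\subset\R^N$ let $\cF_k(P)$ be the set of its $k$-dimensional faces, let $f_k(P)=|\cF_k(P)|$, and let
$$
s_k(P):=\sum_{F\in\cF_k(P)}\gamma(F,P)
$$
be the sum of the external angles at these faces. One always has $s_0(P)=1$. The higher sums count faces of random projections, a principle which goes back to Perles and Shephard~\cite{PS67} and to Affentranger and Schneider~\cite{AS92}. For instance, if $A$ is a $d\times N$ matrix with independent standard Gaussian entries and $d\le\dim P$, then
\begin{equation}\label{eq:facets}
\E f_{d-1}(AP)=2s_{d-1}(P).
\end{equation}

Godland, Kabluchko and Zaporozhets~\cite{GKZ} expressed all expected Grassmann angle sums of $AP$ through the angles of $P$. They evaluated these sums for Gaussian polytopes and for convex hulls of random walks, and pointed out analogies between the two answers. With $n$ points, the expected face numbers in these models grow like $(\log n)^{(d-1)/2}$ and $(\log n)^{d-1}$, respectively. Explicit formulas for the angles exist for a few more families, such as orthocentric simplices~\cite{KS25}. For a general $P$ the angles cannot be evaluated, and the formulas do not reveal the order of magnitude. It is natural to ask why the growth is logarithmic in the solvable models, and for which other polytopes it stays so.

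The general bounds known to us involve the ambient dimension. Black and Criado~\cite{BC24} bound $\E f_0(AP)$ for $d=2$ by a multiple of $\sqrt N$ times the ratio of the diameter of $P$ to its shortest edge. For $0/1$-polytopes this gives $O(N)$. For $0/1$-polytopes and fixed $d$, a bound polynomial in $N$ follows from the work of R\"oglin and Teng~\cite{RT09} on Pareto optima. Such bounds do not detect logarithmic growth, since both solvable models have $N$ of order $n$.

\subsection{Outline of the paper}
Our aim is to show that the worst-case growth is governed by one elementary quantity, the largest angle $\theta$ spanned by three vertices of $P$. The Gaussian polytope has the largest possible order when $\theta<\pi/2$, and the random walk has the largest possible order when $\theta=\pi/2$. As soon as $\theta>\pi/2$, no power of $\log n$ is an upper bound. Thus the two models of~\cite{GKZ} solve the same extremal problem, below and at its critical point.

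Section~\ref{sec:prelim} contains definitions and the known results that we use. The models are described in Section~\ref{sec:models}. In Section~\ref{sec:main} we state the results and reduce the main upper bounds to two propositions. These are proved in Sections~\ref{sec:cones} and~\ref{sec:ties}. The remaining proofs are in Section~\ref{sec:proofs}.

\section{Cones, angles and Gaussian measure}\label{sec:prelim}

\subsection{Notation}
Throughout, $g$ is a standard Gaussian vector in $\R^N$, and $\chi_k$ is the length of a standard Gaussian vector in $\R^k$, so that $\E e^{\chi_k^2/4}=2^{k/2}$. A \emph{Gaussian matrix} has independent standard Gaussian entries. The unit sphere of $\R^{k+1}$ is $\bS^k$, and $e_0=(1,0,\dots,0)\in\bS^k$. All polytopes have at least two vertices. Logarithms without a subscript are natural.

\subsection{Angles and projections}
The \emph{normal cone} $N_F(P)$ consists of all $y$ such that $\ip{y}{\cdot}$ attains its maximum over $P$ at every point of the face $F$. The \emph{external angle} $\gamma(F,P)$ is the standard Gaussian measure of $N_F(P)$ within its linear hull. For a vertex $v$ we write
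$$
p_v:=\gamma(v,P)=\P[g\in N_v(P)].
$$
If $P$ has at most $n$ vertices, then $\sum_v p_v=1$ and concavity give
\begin{equation}\label{eq:concave}
\sum_v p_v^{1-a}\le n^a,\qquad 0\le a\le 1.
\end{equation}

Let $\beta(F,H)\le 1$ be the internal angle of a polytope $H$ at its face $F$, and let $A\in\R^{d\times N}$ be a Gaussian matrix. For $0\le j<d\le\dim P$ we have, by~\cite{AS92,BV94},
\begin{equation}\label{eq:AS}
\E f_j(AP)=2\sum_{l\ge0}\ \sum_{H\in\cF_{d-1-2l}(P)}\gamma(H,P)\sum_{F\in\cF_j(H)}\beta(F,H).
\end{equation}
Almost surely, each $j$-face of $AP$ is the image of a unique $j$-face of $P$. Moreover, a vertex of $P$ is mapped to a vertex exactly when its image is not an interior point; see~\cite[Propositions~5.2 and~5.3]{GKZ}. Hence
\begin{equation}\label{eq:hit}
\E f_0(AP)=\sum_v\P\big[A^\top\omega\in N_v(P)\text{ for some }\omega\in\bS^{d-1}\big].
\end{equation}

\subsection{Three Gaussian inequalities}
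The Pr\'ekopa--Leindler inequality~\cite{Pre73} implies that non-negative measurable functions with $\psi(\frac{y+z}2)^2\ge\psi_1(y)\psi_2(z)$ for all $y,z$ satisfy
\begin{equation}\label{eq:PL}
(\E\psi(g))^2\ge\E\psi_1(g)\,\E\psi_2(g).
\end{equation}
Let $K\subset\R^N$ be closed and $p=\P[g\in K]>0$. Maurey's inequality~\cite{Mau91} states that
\begin{equation}\label{eq:maurey}
\E\exp\big(\tfrac14\dist(g,K)^2\big)\le 1/p.
\end{equation}
If $g'$ is an independent copy of $g$ and $|\rho|\le1$, then Nelson's hypercontractivity theorem~\cite{Nel73} gives
\begin{equation}\label{eq:hyper}
\P\big[g\in K,\ \rho g+\sqrt{1-\rho^2}\,g'\in K\big]\le p^{2/(1+|\rho|)}.
\end{equation}

\section{Models of random polytopes}\label{sec:models}
For $\theta\in[\pi/3,\pi)$ let $\cA_\theta$ be the class of all polytopes, of any dimension, such that the angle between $u-v$ and $w-v$ is at most $\theta$ for any three distinct vertices $u,v,w$.

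\subsection{Gaussian polytopes}
The regular simplex $\conv(e_1,\dots,e_n)$ belongs to $\cA_{\pi/3}$. Its Gaussian projection is the convex hull $\mathcal P_{n,d}$ of $n$ independent standard Gaussian points in $\R^d$. By~\cite{AS92,BV94} there are constants $c_{d,j}>0$ such that
\begin{equation}\label{eq:gausspoly}
\E f_j(\mathcal P_{n,d})\sim c_{d,j}(\log n)^{(d-1)/2},\qquad n\to\infty.
\end{equation}

\subsection{Convex hulls of random walks}
The orthoscheme $\conv(0,e_1,e_1+e_2,\dots,e_1+\dots+e_n)$ belongs to $\cA_{\pi/2}$. Its Gaussian projection is the convex hull $\mathcal Q_{n,d}$ of a Gaussian random walk with $n$ steps. By~\cite{KVZ17} there are constants $c'_{d,j}>0$ such that
\begin{equation}\label{eq:walk}
\E f_j(\mathcal Q_{n,d})\sim c'_{d,j}(\log n)^{d-1},\qquad n\to\infty.
\end{equation}

\subsection{Convex hulls of Gaussian fields}
A centered Gaussian field $(X_t)$ on a finite set can be realized as $X_t=\ip{v_t}{g}$. Taking $d$ independent copies as coordinates gives random points in $\R^d$. Their convex hull is $AP$, where $P$ is the convex hull of the $v_t$. We have $P\in\cA_{\pi/2}$ whenever the variogram $\E(X_s-X_t)^2$ satisfies the triangle inequality. This is the case for
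\begin{itemize}
\item the Gaussian free field on any finite connected electrical network, whose variogram is the effective resistance;
\item fractional Brownian motion with Hurst index at most $1/2$, on any finite subset of a Euclidean space;
\item the sums $\sum_{i\in I}g_i$, where $I$ ranges over an arbitrary family of subsets of $\{1,\dots,N\}$.
\end{itemize}
The last example corresponds to a general $0/1$-polytope. It includes tree-indexed random walks and the discrete Brownian sheet. Point sets without obtuse angles were studied by Danzer and Gr\"unbaum~\cite{DG62}, and sets with a general angle bound by Erd\H{o}s and F\"uredi~\cite{EF83}.

\section{Main results}\label{sec:main}

\subsection{Maximal expected face numbers and angle sums}
Define
$$
U_{d,j}(n,\theta):=\sup\big\{\E f_j(AP):\ P\in\cA_\theta,\ f_0(P)\le n,\ \dim P\ge d\big\},
$$
where $A$ is a Gaussian matrix with $d$ rows.

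\begin{theorem}\label{thm:main}
Fix $d\ge2$, $j\in\{0,\dots,d-1\}$ and $\theta\in[\pi/3,\pi)$. There are $c,C>0$, depending only on $d$ and $\theta$, such that for all sufficiently large $n$,
\begin{alignat}{3}
c(\log n)^{(d-1)/2}&\le U_{d,j}(n,\theta)&&\le C(\log n)^{(d-1)/2}&\qquad&\text{if }\theta<\pi/2,\label{eq:sub}\\
c(\log n)^{d-1}&\le U_{d,j}(n,\theta)&&\le C(\log n)^{d-1}&&\text{if }\theta=\pi/2,\label{eq:crit}\\
n^{c/\log\log n}&\le U_{d,j}(n,\theta)&&\le n^{C/\log\log n}&&\text{if }\theta>\pi/2.\label{eq:super}
\end{alignat}
\end{theorem}

Without any restriction on the angles, $P$ may be a $d$-dimensional cyclic polytope, and then the growth is polynomial. By~\eqref{eq:facets}, the case $j=d-1$ of the theorem is a statement about deterministic angle sums.

\begin{corollary}\label{cor:angles}
Fix $k\ge1$. The supremum of $s_k(P)$ over all $P\in\cA_\theta$ with at most $n$ vertices has order $(\log n)^{k/2}$ if $\theta<\pi/2$ and order $(\log n)^k$ if $\theta=\pi/2$. It equals $n^{\Theta(1/\log\log n)}$ if $\theta>\pi/2$.
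\end{corollary}

Grassmann angles are probabilities. So the upper bounds of Theorem~\ref{thm:main} also apply to all expected Grassmann angle sums of $AP$ considered in~\cite{GKZ}.

\subsection{The number of vertices in the critical case}
For vertices we can follow the dependence on $d$. The next result shows that the expected number of vertices is controlled from both sides by the external angles at the vertices of $P$.

\begin{theorem}\label{thm:vertices}
There is an absolute constant $C$ with the following property. If $P\in\cA_{\pi/2}$ has $n$ vertices, $2\le d\le\dim P$ and $k=d-1$, then
$$
5^{-k/2}\sum_v p_v\Big(1+\frac1k\log\frac1{p_v}\Big)^{k/2}
\le\E f_0(AP)\le
C^k\sum_v p_v\Big(1+\frac1k\log\frac1{p_v}\Big)^{k}
\le C^k\Big(2+\frac{\log n}k\Big)^k.
$$
The first inequality holds for every polytope.
\end{theorem}

The cube $[0,1]^m$ has $n=2^m$ vertices, and its generic projection to $\R^d$ has $2\sum_{i=0}^{k}\binom{m-1}{i}$ vertices. So for $d\le\log_2n$ the last bound is optimal up to the value of $C$. In the plane we obtain the exact constant.

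\begin{theorem}\label{thm:plane}
If $P\in\cA_{\pi/2}$ has $n$ vertices and $d=2\le\dim P$, then
$$
\E f_0(AP)=2s_1(P)\le2\sum_v p_v\log_2\frac1{p_v}\le2\log_2n.
$$
Equality holds throughout for cubes.
\end{theorem}

\begin{remark}
We do not know whether cubes are exact maximizers of $\E f_0(AP)$ for $d\ge3$ and $n=2^m$. We also do not determine the best constants in~\eqref{eq:super}.
\end{remark}

\subsection{Method of proof of Theorem~\ref{thm:main}}\label{sec:method}
The idea is to show that a random linear functional rarely has many almost optimal vertices. For $y\in\R^N$ and $\varepsilon\ge0$ put
$$
S_\varepsilon(y):=\big\{v\in\cF_0(P):\ \ip{y}{w-v}\le\varepsilon|w-v|\text{ for all }w\in\cF_0(P)\big\}.
$$
The tolerance is proportional to the distance, so all length scales of $P$ are treated at once. Note that
\begin{equation}\label{eq:lip}
S_\varepsilon(y)\subset S_{\varepsilon+|z|}(y+z).
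\end{equation}
Let $G\in\R^{N\times\ell}$ be a Gaussian matrix independent of $g$. For $r>0$ define
$$
\Psi_{v,\ell}(r):=\P\big[v\in S_{2r}(g+Gx)\text{ for some }x\in\R^\ell,\ |x|\le r\big],
\qquad
R_\ell(r):=\sum_v\Psi_{v,\ell}(r).
$$
Clearly $1\le R_\ell(r)\le f_0(P)$. The first proposition bounds $R_\ell(r)$ when there are no obtuse angles.

\begin{proposition}\label{prop:local}
Let $P\in\cA_\theta$, let $v$ be a vertex of $P$, and let $\ell\ge1$.
\begin{enumerate}
\item[(a)] If $\theta<\pi/2$ and $r>0$, then $\Psi_{v,\ell}(r)\le e\,2^{\ell/2}\,p_v^{1-4r^2/\cos^2\theta}$.
\item[(b)] If $\theta=\pi/2$ and $0<r\le1/16$, then $\Psi_{v,\ell}(r)\le5^\ell\,p_v^{1-19r}$.
\end{enumerate}
\end{proposition}

The second proposition turns a bound on $R_\ell(r)$ into a bound on angle sums.

\begin{proposition}\label{prop:reduction}
For every $\theta<\pi$ there is $b=b(\theta)>0$ such that the following holds with $M_\ell:=\exp(e^{b\ell})$ and $D_\ell:=\exp(b\ell^2)$. Let $P\in\cA_\theta$, $1\le k<\ell$ and $0<r\le1/2$. Then every face of $P$ of dimension less than $\ell$ has fewer than $M_\ell$ vertices, and
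$$
s_k(P)\le C_kM_\ell^{k+1}\Big(\frac{D_\ell R_\ell(r)^{1/\ell}}{r}\Big)^k,
$$
where $C_k$ depends only on $k$.
\end{proposition}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}, assuming Propositions~\ref{prop:local} and~\ref{prop:reduction}]
The faces $H$ in~\eqref{eq:AS} have fewer than $M_d$ vertices, and hence at most $M_d^{j+1}$ faces of dimension $j$. Therefore
$$
\E f_j(AP)\le2M_d^{j+1}\sum_{k=0}^{d-1}s_k(P),
$$
and it suffices to bound $s_k(P)$ for $1\le k\le d-1$.

If $\theta<\pi/2$, take $\ell=d$ and $r=\cos\theta/(3\sqrt{\log n})$. Proposition~\ref{prop:local}(a) and~\eqref{eq:concave} give $R_d(r)\le e^22^{d/2}$. By Proposition~\ref{prop:reduction}, $s_k(P)=O((\log n)^{k/2})$.

If $\theta=\pi/2$, take $\ell=d$ and $r=1/(32\log n)$. Proposition~\ref{prop:local}(b) and~\eqref{eq:concave} give $R_d(r)\le e\,5^d$. Hence $s_k(P)=O((\log n)^k)$.

If $\theta>\pi/2$, take $r=1/2$ and $\ell=\lfloor(\log\log n)/(2b)\rfloor$, which is at least $d$ for large $n$. Then $\log M_\ell\le\sqrt{\log n}$ and $\log D_\ell=O((\log\log n)^2)$. The trivial bound $R_\ell(r)\le n$ now gives $s_k(P)\le n^{O(1/\log\log n)}$.
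\end{proof}

The lower bounds in~\eqref{eq:sub} and~\eqref{eq:crit} follow from~\eqref{eq:gausspoly} and~\eqref{eq:walk}. The lower bound in~\eqref{eq:super} is proved in Section~\ref{sec:proofs}.

\section{Intersections of positively correlated half-spaces}\label{sec:cones}
In this section we prove Proposition~\ref{prop:local} and the inequality behind Theorem~\ref{thm:plane}. Fix a vertex $v$ of $P\in\cA_{\pi/2}$. Let $w_1,\dots,w_m$ be the other vertices and put $u_i=(v-w_i)/|v-w_i|$. These unit vectors are distinct and satisfy $\ip{u_i}{u_j}\ge0$. Let $U$ be the matrix with rows $u_i$, and let $\one=(1,\dots,1)\in\R^m$. For $t\in\R^m$ define
$$
K(t):=\{y\in\R^N:\ip{u_i}{y}\ge t_i\text{ for all }i\},\qquad p(t):=\P[g\in K(t)],\qquad L(t):=-\log p(t).
$$
We have $0<p(t)<1$, since large multiples of $\sum_iu_i$ are interior points of $K(t)$. We abbreviate $K:=K(0)=N_v(P)$ and $L_0:=L(0)=\log(1/p_v)$. Observe that $v\in S_\varepsilon(y)$ if and only if $y\in K(-\varepsilon\one)$.

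The function $L$ is non-decreasing in each variable, and it is convex by Pr\'ekopa's theorem~\cite{Pre73}. No two of the $u_i$ are parallel, so $L$ is continuously differentiable. With $\varphi$ the standard normal density,
\begin{equation}\label{eq:lambda}
\lambda_i(t):=\partial_iL(t)=\frac{\varphi(t_i)}{p(t)}\,\P\big[\ip{u_j}{g}\ge t_j\text{ for all }j\ne i\ \big|\ \ip{u_i}{g}=t_i\big].
\end{equation}
Differentiating the identity $p(t-Uy)=\E\big[1_{K(t)}(g)\,e^{\ip gy-|y|^2/2}\big]$ at $y=0$ gives
$$
h(t):=\E[g\mid g\in K(t)]=\sum_i\lambda_i(t)u_i.
$$
Finally, put $\lambda:=\sum_i\lambda_i(0)$ and $\mu(a):=\E[\xi\mid\xi\ge a]$, where $\xi$ is a standard normal variable.

\begin{lemma}\label{lem:basic}
For all $t$ and $i$ we have
$$
\text{\rm(a)}\ \ |h(t)|^2\le2L(t),\qquad
\text{\rm(b)}\ \ \ip{h(t)}{u_i}\ge\mu(t_i),\qquad
\text{\rm(c)}\ \ \lambda\le3L_0.
$$
\end{lemma}
\begin{proof}
Write $h=h(t)$. Jensen's inequality gives $e^{|h|^2/2}=\E e^{\ip hg}\ge p(t)e^{|h|^2}$, which is (a).

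For (b), write $g=\xi u_i+g^\perp$ with $g^\perp\perp u_i$. The constraints with $j\ne i$ read $\ip{u_j}{g^\perp}\ge t_j-\xi\ip{u_i}{u_j}$. Their conditional probability given $\xi$ is a non-decreasing function of $\xi$. The law of $\xi$ given $g\in K(t)$ is the law of $\xi$ given $\xi\ge t_i$, reweighted by this function. Such a reweighting cannot decrease the mean.

By (a) and (b), $\sqrt{2/\pi}\,\lambda\le\sum_i\lambda_i(0)\ip{h(0)}{u_i}=|h(0)|^2\le2L_0$. This proves (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}(a)]
Here $\ip{u_i}{u_1}\ge\cos\theta>0$ for all $i$. Hence $\lambda\cos\theta\le\ip{h(0)}{u_1}\le\sqrt{2L_0}$. The event defining $\Psi_{v,\ell}(r)$ implies $g\in K(t)$ with $t_i=-r(2+|G^\top u_i|)$. We use first the convexity of $L$, and then Jensen's inequality with the weights $\lambda_i(0)/\lambda$:
$$
\Psi_{v,\ell}(r)\le p_v\,\E\exp\Big(r\sum_i\lambda_i(0)\big(2+|G^\top u_i|\big)\Big)\le p_v\,\E e^{\lambda r(2+\chi_\ell)}.
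$$
The claim follows from $\lambda r(2+\chi_\ell)\le1+\chi_\ell^2/4+2\lambda^2r^2$.
\end{proof}

For part (b) we need to know that $K$ has a large intersection with its random translates. Put $\tau_i(z):=\max(0,-\ip{u_i}{z})$ and
$$
\Lambda(z):=L(\tau(z))=-\log\P[g\in K,\ g+z\in K],\qquad z\in\R^N.
$$

\begin{lemma}\label{lem:overlap}
We have $\E e^{\Lambda(g)/4}\le e^{3L_0/2}$.
\end{lemma}
\begin{proof}
The function $\Lambda$ is continuous. Off the hyperplanes $u_i^\perp$ it is differentiable, and
$$
\nabla\Lambda(z)=-\sum_{i:\ip{u_i}{z}<0}\lambda_i(\tau(z))\,u_i.
$$
All inner products $\ip{u_i}{u_j}$ are non-negative, so this partial sum is no longer than the full sum $h(\tau(z))$. By Lemma~\ref{lem:basic}(a), $|\nabla\Lambda|^2\le2\Lambda$. Thus $\sqrt\Lambda$ is Lipschitz with constant $1/\sqrt2$. Since $\Lambda=L_0$ on $K$, we obtain
$$
\Lambda(z)\le\big(\sqrt{L_0}+\dist(z,K)/\sqrt2\big)^2\le2L_0+\dist(z,K)^2.
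$$
It remains to apply~\eqref{eq:maurey}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}(b)]
By convexity, the second moment method can be reversed at the cost of a factor $4^\ell$. This step is in the spirit of the inequality of Rogers and Shephard for sections and projections~\cite{RS58}.

Let $t^*=-2r\one$, and write $K^*,p^*,h^*$ for $K(t^*),p(t^*),h(t^*)$. The convexity and monotonicity of $L$, together with Lemma~\ref{lem:basic}, give
\begin{equation}\label{eq:star}
p^*\le p_ve^{6rL_0},\qquad|h^*|^2\le2L_0.
\end{equation}
Fix $G$ for the moment. Let $\nu$ be the uniform distribution on the ball $\{x\in\R^\ell:|x|\le r\}$, and set
$$
a(y):=\nu\{x:y+Gx\in K^*\},\qquad V:=\{y:y+Gx\in K^*\text{ for some }|x|\le r\}.
$$
Since $K^*$ and the ball are convex, $a(\frac{y+z}2)\ge2^{-\ell}a(z)$ for all $y\in V$ and all $z$. Applying~\eqref{eq:PL} to the functions $2^\ell a$, $1_V$ and $a^2$ yields
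\begin{equation}\label{eq:reverse}
\P_g[g\in V]\le4^\ell\,\frac{(\mathbb E_g\,a(g))^2}{\mathbb E_g\,a(g)^2}.
\end{equation}

For the numerator, the convexity of $L$ gives
$$
\mathbb E_g\,a(g)=\int p(t^*-UGx)\,\nu(\dd x)\le p^*\int e^{\ip{h^*}{Gx}}\,\nu(\dd x)\le p^*e^{r|G^\top h^*|}.
$$
For the denominator, put $Z_x=Gx/|x|$. If $|x|,|x'|\le r$, then both $g+Gx$ and $g+Gx'$ lie in $K^*$ as soon as $g\in K(t^*+r\tau(Z_x)+r\tau(Z_{x'}))$. By convexity and monotonicity,
\begin{align*}
L\big(t^*+r\tau(Z_x)+r\tau(Z_{x'})\big)
&\le(1-2r)L(t^*)+rL(t^*+\tau(Z_x))+rL(t^*+\tau(Z_{x'}))\\
&\le L(t^*)+r\Lambda(Z_x)+r\Lambda(Z_{x'}).
\end{align*}
Integrating over $x,x'$ and using Jensen's inequality, we get
$$
\mathbb E_g\,a(g)^2\ge p^*\exp\Big(-2r\int\Lambda(Z_x)\,\nu(\dd x)\Big).
$$

We insert both estimates into~\eqref{eq:reverse} and average over $G$. Each $Z_x$ is a standard Gaussian vector. The Cauchy--Schwarz and Jensen inequalities therefore give
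$$
\Psi_{v,\ell}(r)\le4^\ell p^*\big(\E e^{4r|h^*|\chi_\ell}\big)^{1/2}\big(\E e^{4r\Lambda(g)}\big)^{1/2}.
$$
Since $r\le1/16$, we have $4r|h^*|\chi_\ell\le\chi_\ell^2/4+16r^2|h^*|^2\le\chi_\ell^2/4+2rL_0$. So the first square root is at most $2^{\ell/4}e^{rL_0}$. By H\"older's inequality and Lemma~\ref{lem:overlap}, the second is at most $(\E e^{\Lambda(g)/4})^{8r}\le e^{12rL_0}$. Together with~\eqref{eq:star} and $4\cdot2^{1/4}<5$, this proves $\Psi_{v,\ell}(r)\le5^\ell p_ve^{19rL_0}$.
\end{proof}

We conclude the section with the sharp form of Lemma~\ref{lem:basic}(c). It is a reverse isoperimetric inequality for $N_v(P)$, with equality for orthants. The proof starts from the known stochastic representation of relative entropy; see~\cite{Leh13}.

\begin{proposition}\label{prop:sharp}
For every vertex $v$ of $P\in\cA_{\pi/2}$,
$$
\sum_{F\in\cF_1(P):\,v\in F}\gamma(F,P)\le2p_v\log_2\frac1{p_v}.
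$$
\end{proposition}
\begin{proof}
Let $\Pi_i$ be the orthogonal projection onto $u_i^\perp$, and put $\pi_i:=\P[\Pi_ig\in K]$. If $[v,w_i]$ is an edge, then its normal cone is $K\cap u_i^\perp$ and its external angle is $\pi_i$. It is therefore enough to bound $\sum_i\pi_i$.

Let $(B_s)$ be a standard Brownian motion in $\R^N$. For $0\le s<1$ put
$$
Q(s,x):=\P[x+\sqrt{1-s}\,g\in K]=p\big(-Ux/\sqrt{1-s}\big).
$$
The bounded martingale $Q(s,B_s)$ starts at $p_v$ and converges to $1_K(B_1)$ as $s\uparrow1$. It\^o's formula for $Q\log Q$ gives
\begin{equation}\label{eq:ito}
p_v\log\frac1{p_v}=\frac12\int_0^1\E\frac{|\nabla Q(s,B_s)|^2}{Q(s,B_s)}\,\dd s.
\end{equation}
Let $\varphi_{1-s}$ be the centered normal density with variance $1-s$. By~\eqref{eq:lambda},
$$
\nabla Q=\sum_iq_iu_i,\qquad q_i(s,x)=\varphi_{1-s}(\ip{u_i}{x})\,\P\big[\Pi_i(x+\sqrt{1-s}\,g)\in K\big].
$$
Lemma~\ref{lem:basic}(b) says that $\ip{\nabla Q}{u_i}/Q\ge\zeta_s(\ip{u_i}{x})$, where $\zeta_s(a):=\mu(-a/\sqrt{1-s})/\sqrt{1-s}$. Consequently,
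$$
\frac{|\nabla Q(s,x)|^2}{Q(s,x)}\ge\sum_iq_i(s,x)\,\zeta_s(\ip{u_i}{x}).
$$
We substitute $x=B_s$. Since $\ip{u_i}{B_s}$ and $\Pi_iB_s$ are independent, each expectation factorizes, and~\eqref{eq:ito} becomes
$$
p_v\log\frac1{p_v}\ge I\sum_i\pi_i,\qquad I:=\frac12\int_0^1\E\big[\varphi_{1-s}(\sqrt s\,\xi)\,\zeta_s(\sqrt s\,\xi)\big]\,\dd s.
$$
The constant $I$ does not depend on $K$. For a single half-space every step is an equality, with $p_v=1/2$ and $\pi_1=1$. Hence $I=\frac12\log2$.
\end{proof}

\section{Almost optimal vertices}\label{sec:ties}
In this section we prove Proposition~\ref{prop:reduction}. Fix $\theta<\pi$ and $\ell\ge1$, and put
$$
\eta:=\tfrac23\cos\tfrac\theta2,\qquad m:=\lfloor(1+8/\eta)^\ell\rfloor,\qquad M:=(2m)^{m+1},\qquad\sigma:=\tfrac12(\eta/4)^\ell.
$$
The first lemma is a dimension-free variant of the bound of Erd\H{o}s and F\"uredi~\cite{EF83} for sets without large angles.

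\begin{lemma}\label{lem:frame}
Let $S\subset\R^N$ be a finite set with $|S|\ge M$ which spans no angle larger than $\theta$. Then there are distinct $v,w_0,\dots,w_\ell\in S$ such that all eigenvalues of the Gram matrix of the vectors $u_i=(v-w_i)/|v-w_i|$ are at least $\sigma^2$.
\end{lemma}
\begin{proof}
Write $e(x,y)=(y-x)/|y-x|$ for the direction from $x$ to $y$. The angle condition means that $|e(x,y)+e(x,z)|\ge3\eta$ for distinct $x,y,z\in S$.

Suppose that, for every $x\in S$, the directions from $x$ to the other points can be split into $m$ classes of diameter at most $\eta$. Choose a point, keep only its most populated class, and repeat. Each step keeps at least a fraction $1/(2m)$ of the points. We obtain $v_1,\dots,v_{m+2}$ such that, for each $i$, the directions $e(v_i,v_j)$ with $j>i$ are within distance $\eta$ of each other. Put $w=v_{m+2}$. By the pigeonhole principle at $w$, there are $i<j\le m+1$ with $|e(v_i,w)-e(v_j,w)|\le\eta$. Then
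$$
|e(v_j,v_i)+e(v_j,w)|\le|e(v_i,w)-e(v_i,v_j)|+|e(v_j,w)-e(v_i,w)|\le2\eta,
$$
a contradiction.

So the directions from some $v\in S$ admit no such splitting. They cannot all lie within distance $\eta/4$ of a subspace of dimension at most $\ell$, because the unit ball of that subspace has an $\eta/4$-net with at most $m$ points. Hence we can choose $u_0,\dots,u_\ell$ one after another, each at distance more than $\eta/4$ from the span of the preceding ones. Their Gram matrix has determinant at least $(\eta/4)^{2\ell}$ and trace $\ell+1$. The product of its $\ell$ largest eigenvalues is at most $(1+1/\ell)^\ell<4$. Thus the smallest eigenvalue is at least $\sigma^2$.
\end{proof}

\begin{lemma}\label{lem:simplex}
Let $u_0,\dots,u_\ell$ be as in Lemma~\ref{lem:frame}, and let $G\in\R^{N\times\ell}$ be a Gaussian matrix. With probability at least $q:=(\sigma/(24\ell^2))^{\ell(\ell+1)}$,
\begin{equation}\label{eq:simplex}
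\min_{0\le i\le\ell}\ip{u_i}{Gx}\le-\frac{\sigma}{12\ell}\,|x|\qquad\text{for all }x\in\R^\ell.
\end{equation}
\end{lemma}
\begin{proof}
Let $y_i=e_i/2\in\R^\ell$ for $1\le i\le\ell$, and let $y_0=-(y_1+\dots+y_\ell)$. If $t\ge0$, all $x_i\ge-t$ and $\sum_ix_i\le t$, then $\sum_i|x_i|\le3\ell t$. Hence $\min_i\ip{y_i}{x}\le-|x|/(6\ell)$. It follows that~\eqref{eq:simplex} holds if, for every $i$, all coordinates of $G^\top u_i-\sigma y_i$ are at most $\sigma/(12\ell^2)$ in absolute value.

This condition confines the $(\ell+1)\times\ell$ matrix with rows $G^\top u_i$ to a box of volume $(\sigma/(6\ell^2))^{\ell(\ell+1)}$. The columns of this matrix are independent Gaussian vectors. Their covariance is the Gram matrix of the $u_i$, whose determinant is at most $1$. On the box every column has length at most $\sigma$. So the joint density there is at least $((2\pi)^{-(\ell+1)/2}e^{-1/2})^\ell\ge4^{-\ell(\ell+1)}$.
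\end{proof}

\begin{lemma}\label{lem:ties}
Let $P\in\cA_\theta$ and $D:=144\,\ell\,\sigma^{-1}q^{-1/\ell}$. For all $\varepsilon>0$ and $0<r\le1/2$,
$$
\P\big[|S_\varepsilon(g)|\ge M\big]\le(D\varepsilon/r)^\ell R_\ell(r).
$$
\end{lemma}
\begin{proof}
We may assume $\varepsilon\le r$, since otherwise the right-hand side exceeds $1$. For a vertex $v$, let $T_v$ be the event that $S_\varepsilon(g)$ contains $v$ together with points $w_0,\dots,w_\ell$ as in Lemma~\ref{lem:frame}. By that lemma it suffices to prove
\begin{equation}\label{eq:Tv}
\P[T_v]\le(D\varepsilon/r)^\ell\,\Psi_{v,\ell}(r).
\end{equation}
Consider the Gaussian matrix $B=(g,G)\in\R^{N\times(\ell+1)}$ and the random set
$$
\Sigma:=\{\omega\in\bS^\ell:v\in S_\varepsilon(B\omega)\}.
$$
If $|x|\le1$ and $(1,x)/\sqrt{1+|x|^2}\in\Sigma$, then $v\in S_{2\varepsilon}(g+Gx)$. Put $\rho:=36\ell\varepsilon/\sigma$. For $\omega\in\bS^\ell$, let $E_\omega$ be the event that $\omega\in\Sigma$ and that no point of $\Sigma$ has geodesic distance from $\omega$ in $(\rho,\pi/4]$. By rotational invariance, $\P[E_\omega]$ does not depend on $\omega$.

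We first bound this probability from below. Condition on a value of $g$ for which $T_v$ occurs. Then $e_0\in\Sigma$. Also $\ip{u_i}{g}\le\varepsilon$ for all $i$, because $w_i\in S_\varepsilon(g)$. A point of $\Sigma$ within distance $\pi/4$ of $e_0$ has the form $(1,x)/\sqrt{1+|x|^2}$ with $|x|\le1$. It satisfies $\ip{u_i}{g+Gx}\ge-2\varepsilon$, and so $\ip{u_i}{Gx}\ge-3\varepsilon$, for all $i$. If~\eqref{eq:simplex} holds, this forces $|x|\le\rho$, and the distance $\arctan|x|$ from $e_0$ is at most $\rho$. Since $G$ is independent of $g$, Lemma~\ref{lem:simplex} gives
$$
\P[E_{e_0}]\ge q\,\P[T_v].
$$

For the upper bound, consider the cap of geodesic radius $r/2$ around $e_0$. Its orthogonal projection to $e_0^\perp$ is a ball of radius at least $r/4$. So the cap contains $J\ge(r/(4\rho))^\ell$ points $\omega_1,\dots,\omega_J$ whose mutual distances lie in $(\rho,r]$. The events $E_{\omega_1},\dots,E_{\omega_J}$ are disjoint. Each of them implies that $v\in S_{2r}(g+Gx)$ for some $x$ with $|x|\le\tan(r/2)\le r$. Thus $J\,\P[E_{e_0}]\le\Psi_{v,\ell}(r)$, and~\eqref{eq:Tv} follows.
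\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
For a suitable $b=b(\theta)$ we have $M\le M_\ell$ and $D\le D_\ell$ for all $\ell$, so we may work with $M$ and $D$. By Lemma~\ref{lem:frame}, a face of dimension less than $\ell$ has fewer than $M$ vertices.

To bound $s_k(P)$, we thicken the normal cones of the $k$-faces as far as is possible without large overlaps. Put
$$
\varepsilon_i:=\frac{2^{-i}\,r}{3DR_\ell(r)^{1/\ell}}\le1,\qquad i=0,1,2,\dots.
$$
Let $F\in\cF_k(P)$ and $y\in\relint N_F(P)$. For small $\varepsilon$, the set $S_\varepsilon(y)$ is the vertex set of $F$. So there is a least $i\ge0$ with $|S_{\varepsilon_i}(y)|<M$. This partitions $\relint N_F(P)$ into Borel sets $N_{F,i}$. Let $\gamma_{F,i}$ be the standard Gaussian measure of $N_{F,i}$ in $\lin N_F(P)$, so that $\gamma(F,P)=\sum_i\gamma_{F,i}$. Define
$$
Z_{F,i}:=N_{F,i}+\{x\in\lin(F-F):|x|\le\varepsilon_i/2\}.
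$$
The subspaces $\lin N_F(P)$ and $\lin(F-F)$ are orthogonal complements. Hence, for some $c_k>0$,
$$
\P[g\in Z_{F,i}]=\gamma_{F,i}\,\P[\chi_k\le\varepsilon_i/2]\ge c_k\varepsilon_i^k\gamma_{F,i}.
$$

Take $z=y+x\in Z_{F,i}$. By~\eqref{eq:lip},
$$
\cF_0(F)=S_0(y)\subset S_{\varepsilon_i/2}(z)\subset S_{\varepsilon_i}(y).
$$
So $S_{\varepsilon_i/2}(z)$ has fewer than $M$ elements and contains all vertices of $F$. A $k$-face is determined by $k+1$ affinely independent vertices. Therefore, for fixed $i$, no point belongs to more than $M^{k+1}$ of the sets $Z_{F,i}$.

If $i\ge1$, then the minimality of $i$ and~\eqref{eq:lip} also give $|S_{3\varepsilon_i}(z)|\ge|S_{2\varepsilon_i}(y)|\ge M$. By Lemma~\ref{lem:ties}, the union $\bigcup_FZ_{F,i}$ has Gaussian measure at most $2^{-i\ell}$. This is trivially true for $i=0$ as well. Altogether,
$$
s_k(P)=\sum_{i\ge0}\sum_{F\in\cF_k(P)}\gamma_{F,i}\le\frac{M^{k+1}}{c_k\varepsilon_0^k}\sum_{i\ge0}2^{-i(\ell-k)}\le\frac{2M^{k+1}}{c_k\varepsilon_0^k}.\qedhere
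$$
\end{proof}

\section{Proofs of Theorems~\ref{thm:vertices} and~\ref{thm:plane}, and of the remaining lower bound}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:vertices}]
Fix a vertex $v$, put $L_v=\log(1/p_v)$, and let $H_v$ be the corresponding probability in~\eqref{eq:hit}.

For the upper bound take $r=1/(19(1+L_v/k))$. A volume comparison shows that $\bS^k$ has a Euclidean $r/2$-net with at most $2(k+1)(1+4/r)^k$ points. A unit vector within distance $r/2$ of $e_0$ is a positive multiple of some $(1,x)$ with $|x|\le r$. By the union bound, rotational invariance and Proposition~\ref{prop:local}(b),
$$
H_v\le2(k+1)(1+4/r)^k\,\Psi_{v,k}(r)\le2(k+1)(385e)^k\,p_v(1+L_v/k)^k.
$$
Summing over $v$ proves the second inequality.

Now choose $v$ at random with probabilities $p_v$. Then $\E e^{L_v}=n$, so $\P[L_v>\log n+s]\le e^{-s}$ for $s\ge0$. By Minkowski's inequality, $(\E L_v^k)^{1/k}\le\log n+(k!)^{1/k}\le\log n+k$. This gives the third inequality.

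The first inequality is a standard second moment estimate. Let $Y$ be the normalized measure of $\{\omega\in\bS^k:A^\top\omega\in N_v(P)\}$. Then $\E Y=p_v$ and $H_v\ge p_v^2/\E Y^2$. Let $\rho$ be the inner product of two independent uniform points of $\bS^k$. By~\eqref{eq:hyper},
$$
\E Y^2\le\E p_v^{2/(1+|\rho|)}\le p_v\,\E e^{-L_v(1-\rho^2)/4}.
$$
The variable $1-\rho^2$ has the beta distribution with parameters $k/2$ and $1/2$. Hence $\P[1-\rho^2\le s]\le s^{k/2}$, and the last expectation is at most $\Gamma(1+k/2)(4/L_v)^{k/2}\le(4k/L_v)^{k/2}$. It is also at most $1$. Therefore
$$
H_v\ge p_v\max\Big(1,\frac{L_v}{4k}\Big)^{k/2}\ge5^{-k/2}p_v\Big(1+\frac{L_v}k\Big)^{k/2}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
A polygon has as many vertices as edges, so $\E f_0(AP)=2s_1(P)$ by~\eqref{eq:facets}. Summing Proposition~\ref{prop:sharp} over $v$ counts each edge twice and gives the first inequality. The second holds because a distribution on $n$ points has entropy at most $\log_2n$ bits. A generic planar projection of $[0,1]^m$ has $2m$ vertices, so cubes give equality.
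\end{proof}

The lower bound in~\eqref{eq:super} uses another second moment estimate, which is effective when $N$ is small.

\begin{lemma}\label{lem:lowdim}
Let $P\subset\R^N$ with $N\ge3$ and $\dim P\ge d\ge2$. Then $\E f_0(AP)\ge\frac12(\max_vp_v)^{-1/(N-1)}$.
\end{lemma}
\begin{proof}
A further projection cannot increase the number of vertices, so we may take $d=2$. The row space of $A$ meets $\bS^{N-1}$ in a uniform random great circle. Let $Y$ be the fraction of this circle that lies in $N_v(P)$. Then $\E Y=p_v$ and $\E Y^2=\P[\omega,\omega'\in N_v(P)]$, where $\omega,\omega'$ are independent uniform points of the circle.

Given $\omega$, the angle $\alpha$ between $\omega$ and $\omega'$ is uniform on $[0,\pi]$. The density of $\omega'$ with respect to the uniform distribution on $\bS^{N-1}$ is at most $(\sin\alpha)^{2-N}$. Since $\P[\sin\alpha\le t]\le t$, we get $\E Y^2\le p_v(t+p_vt^{2-N})$ for $0<t\le1$. The choice $t=p_v^{1/(N-1)}$ gives $\P[Y>0]\ge\frac12p_v^{1-1/(N-1)}$. Now sum over $v$ and use~\eqref{eq:hit}.
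\end{proof}

\begin{proof}[Proof of the lower bound in~\eqref{eq:super}]
We use points on widely separated scales, as in the constructions of sets without large angles in~\cite{Sze41,EF83}. The directions are chosen adaptively, so that all external angles at the vertices are almost equal.

Let $\eta=\frac12|\cos\theta|>0$, let $m$ be large, and put $N=2\lceil4\eta^{-2}\log m\rceil$. There are unit vectors $z_1,\dots,z_m\in\R^{N/2}$ with $|\ip{z_a}{z_{a'}}|\le\eta$ for $a\ne a'$. Indeed, by Hoeffding's inequality, independent normalized vectors of random signs have this property with positive probability. Consider the planes
$$
E_a:=\{(\alpha z_a,\alpha'z_a):\alpha,\alpha'\in\R\}\subset\R^N.
$$
Unit vectors from two different planes have inner product in $[-\eta,\eta]$.

We define open cones $W_s$, indexed by words $s$ in the signs $\pm$, starting from $W_\varnothing=\R^N$. If $s$ has length $a-1<m$, choose a unit vector $u_s\in E_a$ such that the two cones
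$$
W_{s\pm}:=W_s\cap\{y:\pm\ip{u_s}{y}>0\}
$$
have equal Gaussian measure. This is possible because the difference of the two measures is a continuous odd function on the unit circle of $E_a$. Each cone $W_s$ with $s\in\{\pm\}^m$ has measure $2^{-m}$. Write $s|a$ for the word formed by the first $a$ letters of $s$. For $\delta>0$ put
$$
x_s:=\sum_{a=1}^m\delta^as_au_{s|(a-1)},\qquad P_\delta:=\conv\big\{x_s:s\in\{\pm\}^m\big\}.
$$
If $s$ and $s'$ first differ in position $a$, then
\begin{equation}\label{eq:direction}
\lim_{\delta\downarrow0}\frac{x_s-x_{s'}}{2\delta^a}=s_au_{s|(a-1)}.
\end{equation}
So the cosine of any angle spanned by three of the points tends either to $1$ or to a number in $[-\eta,\eta]$. Since $-\eta>\cos\theta$, we have $P_\delta\in\cA_\theta$ for small $\delta$.

By~\eqref{eq:direction}, every $y\in W_s$ satisfies $\ip y{x_s}>\ip y{x_{s'}}$ for all $s'\ne s$ once $\delta$ is small enough. Thus all $x_s$ are vertices for small $\delta$. By Fatou's lemma, each of their external angles has lower limit at least $2^{-m}$. These angles sum to $1$, so they all converge to $2^{-m}$. Fix $\delta$ so small that, in addition, they are all at most $2^{1-m}$.

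For large $m$, Lemma~\ref{lem:frame} shows that $\dim P_\delta\ge d$. Lemma~\ref{lem:lowdim} now gives
$$
\E f_0(AP_\delta)\ge\tfrac12\,2^{(m-1)/(N-1)}\ge\exp(c\,m/\log m)
$$
with some $c=c(\theta)>0$. Every vertex of $AP_\delta$ lies in a $j$-face. Each such face is the image of a $j$-face of $P_\delta$, and so it has fewer than $M_d$ vertices. Hence $f_j(AP_\delta)\ge f_0(AP_\delta)/M_d$. Taking $m=\lfloor\log_2n\rfloor$ completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
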